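# Symmetries of superdistributions without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov, Santi and The bounded the symmetry superalgebra of a strongly regular structure on a supermanifold by its Tanaka–Weisfeiler prolongation. They expected this, and their Lie supergroup theorem, to hold whenever the distribution is regular on a dense set. We settle this question. In the analytic categories the bound holds with no regularity at all, and can be computed at any point, singular or not. In the smooth category it holds under a connectedness condition and fails in general. We also prove that the smooth automorphisms of a compact real-analytic structure form a Lie group as soon as the structure has finite type at one generic point.

## 1. Introduction

### 1.1. Setting

We work in the smooth, real-analytic or holomorphic category, and call the last two *analytic*. Let $M=(M_o,\mathcal A)$ be a supermanifold of dimension $m|n$ with tangent sheaf $\mathcal T$. We assume $M_o$ is connected and second countable.

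Let $\mathcal D\subset\mathcal T$ be a distribution, that is, locally a direct factor. Put $\mathcal D^1=\mathcal D$ and $\mathcal D^{k+1}=\mathcal D^k+[\mathcal D,\mathcal D^k]$. Let $\mathcal D^k(x)\subset T_xM$ be the space of values at $x\in M_o$. We always assume $\mathcal D$ is *bracket-generating*: for each $x$, some $\mathcal D^k(x)$ equals $T_xM$. There are three regularity notions.

- $\mathcal D$ is *regular* if all $\mathcal D^k$ are distributions. It then has a symbol $\mathfrak m(x)=\bigoplus\mathcal D^k(x)/\mathcal D^{k-1}(x)$ at each point.
- $\mathcal D$ is *strongly regular* if moreover $\bigoplus\mathcal D^k/\mathcal D^{k-1}$ is locally $\mathcal A\otimes\mathfrak m$ for a fixed graded Lie superalgebra $\mathfrak m$.
- A point $x$ is *equiregular* if the superdimensions of the $\mathcal D^k(y)$ are constant for $y\in M_o$ near $x$.

By semicontinuity, the equiregular points always form an open dense set. In contrast, a superdistribution can be regular nowhere (§6).

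A *structure* is such a distribution together with a reduction of the frame bundle of $\mathcal D$ to a closed subsupergroup $H$ of the general linear supergroup. Its local sections $X=(X_i)$ are the *admissible frames*. Put $\mathfrak h=\operatorname{Lie}H$. A vector field $\xi$ is a *symmetry* if
$$[\xi,X_i]=\sum_j a_i^jX_j,\qquad (a_i^j)\in\mathcal A\otimes\mathfrak h .$$
Let $\mathfrak s=\mathfrak s_{\bar0}\oplus\mathfrak s_{\bar1}$ be the superalgebra of global symmetries, and $G$ the group of automorphisms. A bare distribution is the case $H=\mathrm{GL}$. A filtered $G_0$-structure of [KST, §3.4] is the case $H=G_0$. As in the main theorems of [KST], we consider first-order reductions.

### 1.2. Known results

On ordinary manifolds, Tanaka [T] proved $\dim\mathfrak s\le\dim\operatorname{pr}(\mathfrak m,\mathfrak g_0)$ for constant symbol. Kruglikov [Kr] treated regular distributions with varying symbol: if all $\operatorname{pr}\mathfrak m(x)$ are finite-dimensional, then $\dim\mathfrak s\le\inf_x\dim\operatorname{pr}\mathfrak m(x)$. Doubrov and Zelenko [DZ] recently treated generalized pseudo-product structures with varying symbol, again for filtrations of constant rank. For CR structures with degenerate points, Lie group theorems under other hypotheses are proved in [LMZ].

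On supermanifolds, the best general result I know is [KST, Theorems 1.1 and 1.2]. For a strongly regular structure with finite-dimensional $\mathfrak g=\operatorname{pr}(\mathfrak m,\mathfrak g_0)$, it gives $\dim\mathfrak s\le\dim\mathfrak g$ in each parity, and a Lie supergroup of automorphisms. The authors expect both theorems "to hold in the general case, allowing singularities", and add: "One should only require the existence of a dense set of localizations where the derived sheaves give rise to distributions."

### 1.3. New results

In §2 we attach to every $x\in M_o$ a graded Lie superalgebra $\mathfrak g(x)$, the polynomial symmetries of the tangent cone at $x$. Each graded piece is computed by finite linear algebra. Where $\mathcal D$ is regular, $\mathfrak g(x)$ embeds in the Tanaka–Weisfeiler prolongation of the symbol at $x$. For a parity $\epsilon$ put
$$\Omega_\epsilon=\{x\in M_o:\ x\text{ is equiregular and }\dim\mathfrak g(x)_\epsilon<\infty\}.$$

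**Theorem A.** Let $\epsilon\in\{\bar0,\bar1\}$.

1. In the analytic categories, $\dim\mathfrak s_\epsilon\le\dim\mathfrak g(x)_\epsilon$ for every $x\in M_o$.
2. In the smooth category, if $\Omega_\epsilon$ is dense, then
$$\dim\mathfrak s_\epsilon\le\sum_C\ \min_{x\in C}\dim\mathfrak g(x)_\epsilon ,$$
where $C$ runs over the connected components of $\Omega_\epsilon$.
3. Suppose $\mathfrak h$ contains the identity matrix, as it does for a bare distribution. Assume either that the category is analytic, or that $\Omega_{\bar0}$ is connected, dense and contains $x$. If $\dim\mathfrak s_{\bar0}=\dim\mathfrak g(x)_{\bar0}<\infty$, then near $x$ the structure is isomorphic to its tangent cone.

The tangent cone itself attains the bound in (1).

Let $\mathfrak a\subset\mathfrak s_{\bar0}$ be the set of even symmetries that are complete in real time. *Convergence as maps* means local $C^\infty$ convergence in charts. For real-analytic maps it means uniform convergence on a complex neighbourhood of each point.

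**Theorem B.** If $\dim\mathfrak s_{\bar0}<\infty$, then $G$ is a Lie group with Lie algebra $\mathfrak a$, possibly with uncountably many components. In each of the following cases $\dim\mathfrak s_{\bar0}<\infty$, the group $G$ has countably many components, and a sequence converges in $G$ exactly when it converges as maps.

- (i) The category is smooth and $\Omega_{\bar0}=M_o$.
- (ii) The category is analytic and $\Omega_{\bar0}\ne\emptyset$.
- (iii) The structure is real-analytic, $M_o$ is compact, $\Omega_{\bar0}\neq\emptyset$, and $G$, $\mathfrak s$ denote all $C^\infty$ automorphisms and symmetries. In this case also $\dim\mathfrak s_{\bar1}<\infty$ if $\Omega_{\bar1}\ne\emptyset$.

**Theorem C.** There is a real-analytic bracket-generating distribution of rank 2 on $\mathbb R^6$ with the following properties.

- It is strongly regular on a dense open set, with Tanaka prolongation of dimension 11.
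- At every point, $\dim\mathfrak g(x)\le14$.
- Its complete smooth symmetries span an infinite-dimensional space, and its smooth automorphism group is not a Lie group in the $C^\infty$ topology.

Thus the expectation of [KST] is true in the analytic categories, even without the dense regular set, and false in the smooth category. Their hypotheses give $\Omega_{\bar0}=\Omega_{\bar1}=M_o$, so their results are special cases of Theorems A and B. Theorem C also shows that the sum over components in A(2), and compactness in B(iii), cannot be dropped.

To my knowledge, A(1) at singular points, B(iii) and C are new even for ordinary manifolds. Outside cases (i)–(iii) I do not claim that $G$ has countably many components.

**The supergroup.** Suppose $\dim\mathfrak s<\infty$ and put $\mathfrak a_{\bar1}=\{Q\in\mathfrak s_{\bar1}:[Q,\mathfrak s_{\bar1}]\subset\mathfrak a\}$. This space is $G$-invariant and $[\mathfrak a_{\bar1},\mathfrak a_{\bar1}]\subset\mathfrak a$. So $(G,\mathfrak a\oplus\mathfrak a_{\bar1})$ is a super Harish-Chandra pair, that is, a real Lie supergroup whose superalgebra lies in $\mathfrak s$. It is $(G,\mathfrak s)$ when $M_o$ is compact.

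In [KST] all symmetries with complete reduced field are taken, which gives $\mathfrak a\oplus\mathfrak s_{\bar1}$. The two definitions agree whenever this space is a subalgebra, but it need not be one. For the frame $\partial_\theta-\theta\partial_t$ on $(0,1)\times\mathbb R^{0|1}$, the odd symmetry $\partial_\theta+\theta\partial_t$ has incomplete square $\partial_t$.

**Methods.** We use no prolonged frame bundles. We adapt privileged coordinates [B] and weighted jets [Mo, Kr] to turn the symmetry equation into an ODE along $M_o$. The group is then controlled by the linearized equation alone, through an interpolation inequality.

## 2. Tangent cones

Fix $x\in M_o$ and an admissible frame $X$ near $x$. Define
$$I^k=\{f\in\mathcal A_x:\ (X_{i_1}\cdots X_{i_l}f)(x)=0\text{ whenever }0\le l<k\},$$
$$\mathcal T^k=\{\xi\in\mathcal T_x:\ \xi I^j\subset I^{j+k}\text{ for all }j\}.$$
These filtrations do not depend on the frame. We have $I^jI^k\subset I^{j+k}$, $[\mathcal T^j,\mathcal T^k]\subset\mathcal T^{j+k}$ and $X_i\in\mathcal T^{-1}$.

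Choose iterated brackets $Z_1,\dots,Z_{m+n}$ of the $X_i$, of lengths $w_1\le\dots\le w_{m+n}=\mu$, such that the values of those with $w_a\le k$ form a basis of $\mathcal D^k(x)$. The $Z_a$ of length 1 are the $X_i$. For a multi-index $\alpha$ with entries 0 or 1 in the odd places, let $Z^\alpha$ be the ordered product and $w(\alpha)=\sum\alpha_aw_a$.

The $Z_a$ form a frame near $x$. Hence the $Z^\alpha$ are an $\mathcal A$-basis of the differential operators, and any finitely many of the numbers $(Z^\alpha f)(x)$ can be prescribed freely.

**Lemma 1.**

- (a) $f\in I^k$ if and only if $(Z^\alpha f)(x)=0$ for all $w(\alpha)<k$.
- (b) There are coordinates $z_a$ centred at $x$ in which $I^k$ consists of the germs whose Taylor series contain only monomials $z^\alpha$ with $w(\alpha)\ge k$.
- (c) $\mathcal T^k=\{\sum f_a\partial_{z_a}:f_a\in I^{k+w_a}\}=\{\sum g_aZ_a:g_a\in I^{k+w_a}\}$.

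*Proof.* (a) Necessity is clear. Let $L_j$ be the span, over the ground field, of the brackets of length at most $j$. Its values at $x$ fill $\mathcal D^j(x)$. So $L_j$ is spanned by the $Z_a$ with $w_a\le j$ and by its elements that vanish at $x$.

Reorder factors as in the Poincaré–Birkhoff–Witt theorem, using $[L_i,L_j]\subset L_{i+j}$. Any word of length $l$ in the $X_i$ becomes a combination of products $Y_1\cdots Y_rZ^\alpha$ with $Y_i(x)=0$ and $w(\alpha)\le l$. After we apply this to $f$ and evaluate at $x$, only the terms with $r=0$ survive. This proves sufficiency.

(b) Choose $z_a$, of the parity of $Z_a$, with $(Z_az_a)(x)=1$ and $(Z^\alpha z_a)(x)=0$ for all other $|\alpha|\le\mu$. These are coordinates, and $z_a\in I^{w_a}$ by (a). A germ of the stated form is a combination of monomials of weight at least $k$, plus an element of $(I^1)^k$. So it lies in $I^k$. Both spaces have codimension $\#\{\alpha:w(\alpha)<k\}$, so they coincide.

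(c) The first equality follows from (b). Since $Z_a\in\mathcal T^{-w_a}$, we have $Z_a=\sum c_{ab}\partial_{z_b}$ with $c_{ab}\in I^{w_b-w_a}$. Matrices with this property form a ring. The matrix $e=1-c$ vanishes at $x$, so $e^\mu$ has entries in $I^\mu$. Hence $c^{-1}=1+e+\dots+e^{\mu-1}+e^\mu c^{-1}$ lies in the ring too. This gives the second equality. ∎

Thus $\bigoplus\mathcal T^k/\mathcal T^{k+1}$ is the superalgebra of polynomial vector fields, graded by $\deg z_a=w_a$. The classes $\hat Z_a$, of degree $-w_a$, form a polynomial frame, since their coefficient matrix is unitriangular.

The *tangent cone* at $x$ is the structure on affine superspace with admissible frame $\hat X=(\hat X_i)$. Another choice of $X$ changes $\hat X$ by a constant matrix in $H$, so the cone is well defined. Let $\mathfrak g(x)=\bigoplus_k\mathfrak g_k(x)$ be its superalgebra of polynomial symmetries.

Write $[\xi,X_i]=\sum_ap_i^a(\xi)Z_a$. The symmetry condition is a linear first-order system $P\xi=0$. Its components $P_\nu$, with assigned weights $d_\nu$, are:

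- the operators $p_i^a$ with $w_a\ge2$, of weight $w_a-1$;
- the linear equations of $\mathfrak h$ applied to the matrix $(p_i^j)$, of weight $0$.

Invariantly, $P\xi$ is the homomorphism $X_i\mapsto[\xi,X_i]$, taken in $\operatorname{Hom}(\mathcal D,\mathcal T)$ modulo $\mathcal A\otimes\mathfrak h$. This class does not depend on the admissible frame, since a change of frame adds a Maurer–Cartan term in $\mathcal A\otimes\mathfrak h$.

**Lemma 2.** We have $P_\nu\mathcal T^k\subset I^{k+d_\nu}$. The induced map
$$\sigma_k(x):\mathcal T^k/\mathcal T^{k+1}\to\bigoplus_\nu I^{k+d_\nu}/I^{k+d_\nu+1}$$
has kernel $\mathfrak g_k(x)$.

*Proof.* If $\xi\in\mathcal T^k$ has class $\hat\xi$, then $[\xi,X_i]\in\mathcal T^{k-1}$ has class $[\hat\xi,\hat X_i]$. By Lemma 1(c), $p_i^a(\xi)\in I^{k-1+w_a}$, and its class is the coefficient of $\hat Z_a$ in $[\hat\xi,\hat X_i]$. So $\sigma_k(x)$ is the operator $P$ of the cone in degree $k$. ∎

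**Lemma 3.** Suppose $\mathcal D$ is regular near $x$. Let $\mathfrak h(x)$ consist of the degree 0 derivations of $\mathfrak m(x)$ whose restriction to $\mathcal D(x)$ lies in $\mathfrak h$. Then $\mathfrak g(x)$ embeds in $\operatorname{pr}(\mathfrak m(x),\mathfrak h(x))$ as a graded Lie superalgebra.

*Proof.* By Nakayama's lemma, the $Z_a$ with $w_a\le k$ generate $\mathcal D^k$. So $[Z_a,Z_b]=\sum_{w_c\le w_a+w_b}f_{ab}^cZ_c$, and
$$[\hat Z_a,\hat Z_b]=\sum_{w_c=w_a+w_b}f^c_{ab}(x)\hat Z_c .$$
Thus the $\hat Z_a$ span a copy of $\mathfrak m(x)$. By Lemma 1, the pairing $(U,f)\mapsto(Uf)(0)$ identifies the polynomials with the graded dual of its enveloping algebra. So the cone is the nilpotent supergroup $\exp\mathfrak m(x)$, with left-invariant frame $\hat Z$.

A symmetry of negative degree commutes with the $\hat X_i$, because the module they generate has no elements of degree below $-1$. Hence $\mathfrak g_{<0}(x)$ consists exactly of the right-invariant fields, and is isomorphic to $\mathfrak m(x)$. A symmetry of degree 0 acts on it by an element of $\mathfrak h(x)$. A field commuting with all right-invariant fields is left-invariant, so has negative degree. The maximality of the prolongation now gives the embedding. ∎

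## 3. The dimension bound

In a chart, let $j^l_y\xi$ be the list of values at $y\in M_o$ of all even and odd partial derivatives of order at most $l$ of the coefficients of $\xi$. For $l\ge n$, the function $y\mapsto j_y^l\xi$ determines $\xi$. Its first derivatives along $M_o$ are entries of $j^{l+1}_y\xi$.

**Proposition 4.**

(a) Let $x\in\Omega_\epsilon$. There are integers $L\ge K\ge n$ and matrix functions $R,S$ near $x$ in $M_o$, smooth or analytic according to the category, such that all vector fields $\xi$ of parity $\epsilon$ satisfy
$$j_y^{K+1}\xi=R(y)\,j^K_y\xi+S(y)\,j^L_y(P\xi).\tag{1}$$

(b) In the analytic categories, suppose $\Omega_\epsilon\neq\emptyset$. Then near every point of $M_o$, identity (1) holds with meromorphic $R,S$, having a common analytic denominator $\delta\not\equiv0$.

*Proof.* (a) Since $x$ is equiregular, Lemmas 1 and 2 hold at all $y$ near $x$ with the same $Z_a$ and $w_a$. For $\xi=\sum g_aZ_a$ put
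$$v_k(y)=\big((Z^\alpha g_a)(y)\big)_{w(\alpha)-w_a=k},\qquad e_k(y)=\big((Z^\alpha P_\nu\xi)(y)\big)_{w(\alpha)-d_\nu=k}.$$
We omit the entries that vanish for reasons of parity. By Lemma 1, $\xi\in\mathcal T^k$ at $y$ exactly when $v_j(y)=0$ for all $j<k$.

The $Z^\alpha$ span the differential operators. So $e_k$ is a finite linear combination of the $v_j$, with smooth or analytic coefficients. The $v_j(y)$ can be prescribed freely, and by Lemma 2, $e_k(y)=0$ whenever $\xi\in\mathcal T^{k+1}$ at $y$. Therefore no $v_j$ with $j>k$ occurs:
$$e_k=\sigma_k(y)v_k+\sum_{j<k}\tau_{kj}(y)v_j .$$

Choose $k_0\ge0$ with $\mathfrak g_k(x)_\epsilon=0$ for $k>k_0$. Put $K=\max(n,k_0+\mu)$ and $k_1=(K+1)\mu$. The finitely many matrices $\sigma_k$ with $k_0<k\le k_1$ are injective at $x$, so they have smooth or analytic left inverses near $x$. By induction, every $v_k$ with $k\le k_1$ is a linear combination of the $v_j$ with $j\le k_0$ and the $e_j$ with $j\le k_1$.

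Now $j^{K+1}\xi$ is a linear expression in the $v_k$ with $k\le k_1$. The $v_j$ with $j\le k_0$ are linear expressions in $j^K\xi$. The $e_j$ with $j\le k_1$ are linear expressions in $j^L(P\xi)$ for large $L$. This proves (1).

(b) Take $K,L$ from (a) at one point of $\Omega_\epsilon$. For $l=K,K+1$, let $N_l(y)$ be the space of $(L+1)$-jets at $y$ of fields of parity $\epsilon$ with $j^l_y\xi=0$ and $j^L_y(P\xi)=0$. It does not depend on the chart or frame.

In a connected chart, $N_l$ is the kernel of an analytic matrix, so its dimension is constant off a proper analytic subset. Since $M_o$ is connected, this generic dimension is the same in all charts. By (a), it is the same for $l=K$ and $l=K+1$. Hence in every chart the rows of $j^{K+1}$ lie in the span of the rows of $j^K$ and $j^LP$ over the field of meromorphic functions. Cramer's rule gives the claim. ∎

### Proof of Theorem A

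Call $\xi$ *flat at $x$* if it lies in all $\mathcal T^k$, that is, if its Taylor series vanishes. By Lemma 2, the space $(\mathfrak s\cap\mathcal T^k)/(\mathfrak s\cap\mathcal T^{k+1})$ embeds in $\mathfrak g_k(x)$. Hence
$$\dim\big(\mathfrak s_\epsilon/\{\text{symmetries flat at }x\}\big)\le\dim\mathfrak g(x)_\epsilon.\tag{2}$$

**Part 1.** An analytic field that is flat at a point is zero, so (2) gives the claim.

**Part 2.** Let $\xi\in\mathfrak s_\epsilon$ be flat at $x\in\Omega_\epsilon$. By (1), $j^K\xi$ satisfies a homogeneous linear ODE along each short ray from $x$, with zero initial value. So $\xi$ vanishes near $x$.

Thus the points of $\Omega_\epsilon$ at which $\xi$ is flat form an open and closed subset of $\Omega_\epsilon$. If $\xi$ is flat at one chosen point in each component, then $j^n\xi$ vanishes on a dense set, and $\xi=0$. Apply (2) at the chosen points.

**Part 3.** The Euler field $E=\sum w_az_a\partial_{z_a}$ satisfies $[E,\hat X_i]=-\hat X_i$, so $E\in\mathfrak g_0(x)$. No nonzero even symmetry is flat at $x$. Equality of dimensions therefore forces every homogeneous even element of $\mathfrak g(x)$ to be the class of a symmetry. In particular there is an even symmetry $\xi\in E+\mathcal T^1$.

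We linearize $\xi$ by the Moser argument for Euler-like fields [Me]. Let $\rho_t$ be the dilation $z_a\mapsto t^{w_a}z_a$. Then $\xi_t:=\rho_t^*\xi=E+t\eta_t$, where $\eta_t\in\mathcal T^1$ is even and is smooth, or analytic, up to $t=0$. From $t\dot\xi_t=[E,\xi_t]$ we get
$$\dot\xi_t=[E,\eta_t]=[\xi_t,\eta_t].$$
The flow $\psi_t$ of $\eta_t$ fixes $x$, so it exists near $x$ for $0\le t\le1$. The displayed identity says that $\psi_t^*\xi_t$ is constant. Thus $\psi_1^*\xi=E$.

Since $\eta_t\in\mathcal T^1$, the map $\psi_1$ preserves the $I^k$ and acts trivially on the associated graded algebra. So we may change the coordinates of Lemma 1(b) to make $\xi=E$.

The dilations then preserve the structure near $x$. As $H$ contains the positive scalars, the frames $t\rho_t^*X$ are admissible for $0<t\le1$. They converge to $\hat X$ as $t\to0$. Since $H$ is closed, $\hat X$ is admissible. ∎

## 4. The automorphism group

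### 4.1. The Lie group structure

Even vector fields have local flows, and such a field is complete exactly when its reduced field on $M_o$ is complete [GW]. Automorphisms and even vector fields act faithfully, and compatibly with flows, on the ordinary manifold of $\Lambda$-points of $M$. Here $\Lambda$ is the Grassmann algebra on $n$ generators.

Palais [P] proved that a finite-dimensional Lie algebra of vector fields generated by complete fields consists of complete fields, and integrates to an effective action of a connected Lie group. So if $\dim\mathfrak s_{\bar0}<\infty$, then $\mathfrak a$ is the Lie algebra of a connected Lie group $G^0\subset G$.

The group $G$ acts linearly on $\mathfrak a$. Hence $G^0$ is normal and conjugations act smoothly on it. Declaring $G^0$ open makes $G$ a Lie group. This proves the first sentence of Theorem B. From now on we are in case (i), (ii) or (iii).

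### 4.2. A closed range lemma

Only case (iii) needs this subsection. We use three published results. Here $\mathscr D$ is the sheaf of holomorphic differential operators on an open subset of $\mathbb C^m$.

- If a coherent $\mathscr D$-module $\mathcal M$ is holonomic off a hypersurface $\delta=0$, then $\mathcal M[1/\delta]$ is holonomic (Kashiwara [Ka]).
- If $\mathcal M$ is holonomic and $F$ is an $\mathbb R$-constructible sheaf, then the Whitney solution complex $R\mathcal Hom_{\mathscr D}(\mathcal M,F\overset{\rm w}{\otimes}\mathcal O)$ is $\mathbb R$-constructible [KS, Theorem 2.5.13]. For $F=\mathbb C_{\mathbb R^m}$ this complex is $R\mathcal Hom_{\mathscr D}(\mathcal M,C^\infty_{\mathbb R^m})$. It therefore has finite-dimensional cohomology over relatively compact open balls.
- On an open ball $W\subset\mathbb R^m$, multiplication by a nonzero analytic function has closed range in $C^\infty(W)$, and so is a topological embedding (Łojasiewicz; see [Ma, Chapter VI]).

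**Lemma 5.** Let the structure be real-analytic, with $\Omega_\epsilon\ne\emptyset$. Every point of $M_o$ is the centre of an open ball $W$ containing a finite set $Y$ with the following property. On the Fréchet space of smooth vector fields of parity $\epsilon$ over $W$, the map
$$u\mapsto\big((j^n_yu)_{y\in Y},\,Pu\big)$$
is a topological embedding.

*Proof.* Expand everything in the odd coordinates. Then $P$ becomes a matrix of differential operators with analytic coefficients on an open subset of $\mathbb R^m$. Let $\mathcal M$ be the $\mathscr D$-module that it presents on a complex neighbourhood of the point.

By Proposition 4(b), $\mathcal M$ is finitely generated over $\mathcal O$ off $\delta=0$, and hence holonomic there. So $\mathcal M[1/\delta]$ is holonomic, and so is the image $\mathcal M'$ of $\mathcal M$ in it. Near the point, $\mathcal M'$ has a finite presentation $P'$ on the same generators. By construction, $\delta^NP'=QP$ for some integer $N$ and some differential operator $Q$.

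Extend $P'$ to a free resolution near the closure of a small ball $W$. Since $C^\infty$ is soft, the cohomology of the smooth solution complex over $W$ is that of a complex of Fréchet spaces
$$C^\infty(W)^{r_0}\xrightarrow{P'}C^\infty(W)^{r_1}\to C^\infty(W)^{r_2}\to\cdots .$$
This cohomology is finite-dimensional. So $\ker P'$ is finite-dimensional. The range of $P'$ has finite codimension in a closed subspace, and is therefore closed.

Choose $Y$ such that the $n$-jets at $Y$ separate the elements of $\ker P'$. By the open mapping theorem, $u\mapsto((j^n_yu)_{y\in Y},P'u)$ is an embedding. Finally, $Pu_j\to0$ implies $\delta^NP'u_j\to0$, and hence $P'u_j\to0$. ∎

In case (iii), finitely many such balls cover $M_o$. So the smooth symmetries of parity $\epsilon$ form a finite-dimensional space whenever $\Omega_\epsilon\neq\emptyset$. In cases (i) and (ii), $\dim\mathfrak s_{\bar0}<\infty$ by Theorem A.

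### 4.3. Automorphisms near the identity

For a compact set $B$ in a chart, put $\|u\|_{l,B}=\sup_{y\in B}|j^l_yu|$. In the real-analytic case of (ii) we complexify the chart and allow complex $B$. The letter $c$ denotes constants.

For a local automorphism $\varphi$ close to the identity, write $\varphi^*z_a=z_a+u_a$ in a chart. Regard $u=\sum u_a\partial_{z_a}$ as an even vector field.

Write $\varphi^*X_i=\sum f_i^aZ_a$. The automorphism condition says that $f_i^a=0$ for $w_a\ge2$ and that $(f_i^j)$ lies in $H$. Near the identity, $H$ is cut out by functions whose differentials are the equations of $\mathfrak h$. So $u$ satisfies a nonlinear first-order equation that has the solution $0$, with linearization $P$ there. Taylor's formula gives $|j^L_y(Pu)|\le c|j_y^{L+1}u|^2$ when the right side is small.

On a compact convex body $B$ we have the Landau–Kolmogorov inequality $\|f\|_{C^l}^2\le c\|f\|_{C^0}\|f\|_{C^{2l}}$. Apply it to the coefficients of $u$ in the odd coordinates. For $K\ge n$ and small $\|u\|_{L+1,B}$ we obtain
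$$\|Pu\|_{L,B}\le c\,\|u\|_{K,B}\,\|u\|_{2L+2+n,B}.\tag{3}$$
By rescaling, on small balls of radius $r$ the constant is $O(r^{-2L-2})$.

**Lemma 6.** In cases (i) and (ii), two local automorphisms on a connected open set that agree on a nonempty open subset are equal.

*Proof.* Only case (i) needs proof. It suffices to show that a local automorphism whose $u$ is flat at a point $x$ is the identity near $x$.

Let $B_r$ be the ball of radius $r$ about $x$, and put $h(r)=\|u\|_{K,B_r}$. Flatness gives $\|u\|_{2L+2+n,B_r}=O(r^{2L+2})$. So (3) gives $\|Pu\|_{L,B_r}\le c\,h(r)$. Integrating (1) along rays from $x$ now gives $h(r)\le c\,r\,h(r)$. Hence $h(r)=0$ for small $r$. ∎

**Lemma 7.** Let $C\subset M_o$ be compact and connected, with $C=M_o$ in case (iii). Let $\varphi_j$ be local automorphisms converging to the identity on a neighbourhood of $C$, none of which equals the identity near $C$. Then there are a subsequence, numbers $t_j>0$, and a nonzero even symmetry $\xi$ on a connected neighbourhood of $C$ such that
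$$(\varphi_j^*f-f)/t_j\to\xi f$$
with all derivatives, for every local function $f$.

*Proof.* We first find, around each point of $C$, small compact convex bodies $B\subset B'$ and an integer $K\ge n$ with the following property. For every $l$ there are $L$ and $c$ such that all even $u$ satisfy
$$\|u\|_{l,B}\le c\big(\|u\|_{K,B'}+\|Pu\|_{L,B'}\big).\tag{4}$$

In case (i), take a ball $B=B'$ and differentiate (1) repeatedly.

In case (ii), $u$ is holomorphic. After a linear change of the even coordinates, $\delta$ is not identically zero on the last coordinate axis. So there is an arbitrarily small polydisc $B=B'$ whose distinguished boundary avoids $\delta=0$. Differentiating (1) gives the estimate on that boundary. The maximum principle extends it to $B$.

In case (iii), take $B'=\overline W$ from Lemma 5 and a smaller concentric ball $B$. Then (4) follows from the continuity of the inverse of the embedding.

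Cover $C$ by the interiors of finitely many such $B$, with a common $K$. Let $u_j$ represent $\varphi_j$ in each chart, and put $t_j=\max_B\|u_j\|_{K,B}>0$. Then $\|u_j\|_{K,B'}\le ct_j$. In case (iii) this holds because the $B$ cover $M_o$ and coordinate changes act smoothly on jets.

Since $u_j\to0$ with all derivatives, (3) gives $\|Pu_j\|_{L,B'}=o(t_j)$ for every $L$. By (4), $u_j/t_j$ is bounded in every $C^l(B)$. By Arzelà–Ascoli, a subsequence converges with all derivatives on every $B$, to fields $\xi_B$. They satisfy $P\xi_B=0$ and $\max_B\|\xi_B\|_{K,B}=1$.

Taylor's formula gives $(\varphi_j^*f-f)/t_j\to\xi_Bf$, so the $\xi_B$ agree on overlaps. They define $\xi$. In the real-analytic case $\xi\ne0$ because a holomorphic field is determined by its restriction to real points. ∎

### 4.4. End of the proof of Theorem B

In cases (i) and (ii), exhaust $M_o$ by connected relatively compact open sets meeting $\Omega_{\bar0}$. By §3, their spaces of even symmetries are finite-dimensional, and the restriction maps are injective. So the dimensions stabilize. Fix a member $U$ of the exhaustion for which every even symmetry on $U$ extends uniquely to $M$. The same then holds for every connected open set containing $U$. In case (iii), put $U=M_o$.

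**Claim.** If $\varphi_j\in G$ converge to the identity near $\overline U$, then for large $j$ we have $\varphi_j=\exp\alpha_j$, with $\alpha_j\in\mathfrak a$ and $\alpha_j\to0$.

The argument follows the pattern of Cartan's closed subgroup theorem. Write $\mathfrak s_{\bar0}=\mathfrak a\oplus\mathfrak b$ as a real vector space, with a norm $|\cdot|$. Choose a linear function $\lambda$ of finitely many jets at points of $U$ that maps $\mathfrak s_{\bar0}$ isomorphically onto some $\mathbb R^d$. For a map $\psi$ near the identity, represented by $u$, put $\lambda(\psi)=\lambda(u)$.

By the implicit function theorem, for large $j$ there are $\alpha_j\in\mathfrak a$ and $\eta_j\in\mathfrak b$, tending to 0, such that
$$\psi_j=\exp(-\eta_j)\exp(-\alpha_j)\varphi_j$$
satisfies $\lambda(\psi_j)=0$. Here $\exp$ denotes the local time-one flow.

The $\psi_j$ converge to the identity near $\overline U$. If infinitely many differed from the identity on $U$, Lemma 7 would give $0\ne\xi\in\mathfrak s_{\bar0}$ with $\lambda(\xi)=0$. This is impossible. So for large $j$, the element $g_j=\exp(-\alpha_j)\varphi_j\in G$ equals $\exp\eta_j$ on $U$. In case (iii) we have $\mathfrak b=0$, and the Claim follows.

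In cases (i) and (ii), Lemma 6 shows that $g_j=\exp\eta_j$ near any given compact set once $j$ is large. Also $g_j^*=e^{\operatorname{ad}\eta_j}$ on $\mathfrak s_{\bar0}$, as one checks on $U$.

Suppose $\eta_j\neq0$ along a subsequence. We may assume $\eta_j/|\eta_j|\to\eta\in\mathfrak b\setminus\{0\}$. Let a trajectory of $\eta$ in $M_o$ run from $p$ to $p'$ in time $t>0$. Put $k_j=\lfloor t/|\eta_j|\rfloor$, so that $k_j\eta_j\to t\eta$. Then
$$p_j:=g_j^{-k_j}(p')=\exp(-k_j\eta_j)(p')\to p,\qquad (g_j^{k_j})^*\eta\to e^{t\operatorname{ad}\eta}\eta=\eta .$$
For large $j$, the trajectory of $(g_j^{k_j})^*\eta$ from $p_j$ therefore exists for time $t$. Its image under $g_j^{k_j}$ is a trajectory of $\eta$ from $p'$. So the trajectory from $p$ exists for time $2t$.

The same argument works in negative time. Hence $\eta$ is complete, which contradicts $\mathfrak a\cap\mathfrak b=0$. Thus $\eta_j=0$ for large $j$, and $g_j=\mathrm{id}$ by Lemma 6. This proves the Claim.

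By the Claim, convergence as maps implies convergence in $G$. The converse is the continuous dependence of flows on parameters.

Finally, suppose $G/G^0$ is uncountable, and choose coset representatives. Among them there are $\varphi$ and $\varphi_j\ne\varphi$ with $\varphi_j\to\varphi$ near $\overline U$. For smooth or holomorphic maps, this holds because the topology is second countable.

For real-analytic maps, fix a countable atlas and a countable base of polydiscs. Uncountably many representatives extend holomorphically to the same finite family of closed polydiscs whose interiors cover $\overline U$, with values in the same charts. They lie in one separable Banach space, so they accumulate at one of their members.

In either case the Claim gives $\varphi^{-1}\varphi_j\in G^0$ for large $j$, a contradiction. ∎

## 5. Proof of Theorem C

On $\mathbb R^6$ take coordinates $(x,y_0,y_1,y_2,y_3,z)$ and write $\partial_i=\partial_{y_i}$. Let $\mathcal D=\langle X,Y\rangle$, where
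$$X=\partial_x+y_1\partial_0+y_2\partial_1+y_3\partial_2+(ay_3^2+by_2^2)\partial_z,\qquad Y=\partial_3,$$
$$a=\sin^6x,\qquad b=4\cos^2x+6\sin^2x\cos^2x-2\sin^4x .$$
This is the Monge equation $z'=a(y''')^2+b(y'')^2$. Put $W_2=[Y,X]$, $W_3=[W_2,X]$ and $W_4=[W_3,X]$.

**Points with $\sin x\ne0$.** We have $W_2=\partial_2+2ay_3\partial_z$ and $[Y,W_2]=2a\partial_z$. Modulo $\partial_z$, we have $W_3\equiv\partial_1$, $W_4\equiv\partial_0$ and $[Y,W_3]\equiv0$. Also $\partial_z$ commutes with $X$ and $Y$.

So the ranks of the $\mathcal D^k$ are $2,3,5,6$, and the symbol is the same as for $a=1$, $b=0$. That is the equation $z'=(y''')^2$, whose Tanaka prolongation has dimension 11 [Kr, §6, Example]. By Lemma 3, $\dim\mathfrak g\le11$ at these points.

**Points with $\sin x=0$.** Near such a point $p$ we have $b\ne0$. Let $\mathcal D'=\langle X',Y\rangle$ be obtained by replacing $a$ with 0. For $\mathcal D'$,
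$$W_2=\partial_2,\qquad W_3=\partial_1+2by_2\partial_z,\qquad W_4=\partial_0-2(b'y_2+by_3)\partial_z,$$
$$[Y,W_2]=[Y,W_3]=0,\qquad [W_2,W_3]=-[Y,W_4]=2b\partial_z .$$
So $\mathcal D'$ is regular near $p$, with ranks $2,3,4,5,6$. In the symbol, adding a multiple of $Y$ to $X'$ makes $[W_4,X']=0$ without changing the other relations.

The symbol is therefore the nilradical of a Borel subalgebra of $G_2$, with $X'$ and $Y$ corresponding to the short and long simple roots. Its Tanaka prolongation is $G_2$, of dimension 14 [Y, Theorem 5.3].

Use the filtrations of $\mathcal D'$ at $p$. Then $a\in I^6$ and $\partial_z\in\mathcal T^{-5}$, so $X-X'\in\mathcal T^1$. Brackets of length $k$ in $X,Y$ thus lie in $\mathcal T^{-k}$, and have the same classes as the corresponding brackets in $X',Y$. Hence $\mathcal D^k(p)=\mathcal D'^k(p)$ for all $k$. In particular $\mathcal D$ is bracket-generating at $p$.

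Since $X,Y\in\mathcal T^{-1}$, each ideal $I^k$ of $\mathcal D'$ is contained in that of $\mathcal D$. Their codimensions agree by Lemma 1, so they are equal. Thus $\mathcal D$ and $\mathcal D'$ have the same tangent cone at $p$, and $\dim\mathfrak g(p)\le14$.

**Symmetries.** Let $\psi(x)$ be a smooth solution of
$$(a\psi')'=b\psi,\tag{5}$$
and let $\phi''=\psi$ with $\phi(0)=\phi'(0)=0$. Put
$$\xi_\psi=\phi\,\partial_0+\phi'\partial_1+\psi\,\partial_2+\psi'\partial_3+2a\psi'y_2\,\partial_z .$$
Then $[\xi_\psi,Y]=0$ and
$$[\xi_\psi,X]=-\psi''Y+2\big(b\psi-(a\psi')'\big)y_2\,\partial_z=-\psi''Y .$$
So $\xi_\psi$ is a symmetry. It is complete: along its trajectories $x$ is constant, the $y_i$ are linear in time, and $z$ is quadratic.

For $k\ge0$, let $\psi_k=\exp(-1/\sin^2x)$ on $(k\pi,(k+1)\pi)$, and $\psi_k=0$ elsewhere. This function is smooth and satisfies $a\psi_k'=2\sin^3x\cos x\,\psi_k$. Differentiating once more gives (5).

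The fields $\xi_{\psi_k}$ are linearly independent, and $\xi_{\psi_k}$ vanishes on $\{x\le k\pi\}$. So every $C^\infty$ neighbourhood of the identity in $G$ contains a nontrivial one-parameter subgroup. A Lie group has no small subgroups, so $G$ is not a Lie group. ∎

## 6. A nowhere regular example

Consider [KST, Example 3.5]. On $\mathbb R^{5|2}$, with coordinates $(x,u,p,q,z\,|\,\theta,\nu)$, the distribution is spanned by
$$X=\partial_x+p\partial_u+q\partial_p+q^2\partial_z,\qquad Y=\partial_q,\qquad\Theta=\partial_\theta+q\partial_\nu+\theta\partial_p+2\nu\partial_z .$$
Put $W=[Y,X]=\Theta^2=\partial_p+2q\partial_z$. The sheaf $\mathcal D^2$ is generated by $\mathcal D$, $W$, $\partial_\nu$ and $\theta\partial_u$. It is nowhere a direct factor, so this example lies outside even the expectation of [KST].

However, all points are equiregular, with dimensions $2|1,\ 3|2,\ 5|2$. Give weight 1 to $x,q,\theta$, weight 2 to $p,\nu$, and weight 3 to $u,z$. The frame is then homogeneous of degree $-1$, so the distribution is its own tangent cone at the origin.

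We show that $\dim\mathfrak g(0)\le(14|2)$. Let
$$\xi=\alpha X+\beta Y+\gamma\Theta+fW+\rho\,\partial_\nu+g\,\partial_z+h\,\partial_u$$
be a symmetry of pure parity, and put $s=(-1)^{|\xi|}$. The symmetry equations include
$$2f=-Yg,\quad\alpha=-Yf,\quad\beta=Xf,\quad2s\gamma=\Theta f,\quad2s\rho=\Theta g,$$
$$Xh=f+\gamma\theta,\quad Yh=0,\quad\Theta h=-s\alpha\theta,\quad Xg=0,\quad Y\rho+\gamma=0 .$$
So $g$ determines $\xi$ up to a constant multiple of $\partial_u$. The last equation reads
$$\Theta Yg+2\partial_\nu g=0.\tag{6}$$
Comparing $[Y,X]h$ with $\Theta^2h$ gives $(Y\gamma+s\Theta\alpha)\theta=0$. Using the $Y$-derivative of (6), this becomes $(\partial_\nu Yg)\theta=0$.

If $\xi$ is odd, write $g=\theta g_1+\nu g_2$. Then $X$ and $Y$ annihilate $g_2$, and by (6) they also annihilate $g_1+2qg_2$. Both functions are constant, so the odd dimension is at most 2.

If $\xi$ is even, write $g=g_0+\theta\nu g_3$. Then (6) gives $2g_3=WYg_0$, so $\xi$ is determined by its reduced field. That field preserves the Hilbert–Cartan distribution $\langle X,Y\rangle$ on $\mathbb R^5$, whose symmetry algebra is $G_2$. So the even dimension is at most 14.

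By Theorem A(1), every analytic bracket-generating distribution on a connected supermanifold that has this tangent cone at a single point satisfies $\dim\mathfrak s\le(14|2)$.
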